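\documentclass[a4paper]{amsart}
\usepackage[textwidth=15cm,top=3cm,bottom=3cm,hcentering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,shuffle}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\del}{\partial}
\newcommand{\delb}{{\bar\partial}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Hom}{\underline{\mathrm{Hom}}}
\newcommand{\BC}{H_{\mathcal{BC}}}
\newcommand{\HA}{H_{\mathcal{A}}}
\newcommand{\App}{A^{pp}_\infty}
\newcommand{\Cpp}{C^{pp}_\infty}

\title{Pluripotential homotopy transfer via forms on the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

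\begin{document}

\begin{abstract}
We give a short, self-contained proof of Sopena-Gilboy's Pluripotential
Homotopy Transfer Theorem. We show that a pluripotential $A_\infty$-algebra is
an ordinary $A_\infty$-algebra over the polynomial forms on the interval, whose
operations have prescribed Bernstein monomials as coefficients. The theorem then
follows from a single use of the usual transfer formulas. The proof includes the
commutative case and applies to all pluripotential $A_\infty$-algebras.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The differential forms on a complex manifold are a bigraded algebra with two
anticommuting differentials $\del$ and $\delb$. Any such \emph{bidifferential
bigraded algebra} has a Bott-Chern and an Aeppli cohomology,
\[
\BC=\frac{\ker\del\cap\ker\delb}{\Img\del\delb},\qquad
\HA=\frac{\ker\del\delb}{\Img\del+\Img\delb},
\]
and a morphism inducing isomorphisms on both is a \emph{pluripotential weak
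equivalence}. The resulting homotopy theory was developed by Stelzig
\cite{Ste25}. Among its invariants are the ABC-Massey products of Angella and
Tomassini \cite{AnTo15} and their higher versions, due to Milivojevi\'c and
Stelzig \cite{MiSte}.

Cirici, Garrido-Vilallave and Sopena-Gilboy \cite{CGS25} related the triple
products to ternary operations obtained by homotopy transfer. The structure
formed by the operations of all arities was identified by Sopena-Gilboy
\cite{SG26}, who called it a \emph{pluripotential $A_\infty$-algebra}, or
$\App$-algebra, and proved a transfer theorem for it. Our aim is a simpler proof
of that theorem, in the following form.

\begin{thmintro}\label{thm:main}
Let $A$ be a bidifferential bigraded algebra or, more generally, an
$\App$-algebra.
\begin{enumerate}
\item The bicomplex $A$ has a contraction $(f,g,h)$ onto a bicomplex $H$ on
which $\del\delb=0$.
\item The bicomplex $H$ carries an $\App$-structure for which $g$ extends to a
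pluripotential $\infty$-weak equivalence $H\rightsquigarrow A$.
\item If $A$ is commutative or, more generally, a $\Cpp$-algebra, then $H$ is a
$\Cpp$-algebra and $H\rightsquigarrow A$ is a morphism of $\Cpp$-algebras.
\end{enumerate}
\end{thmintro}

For bidifferential bigraded algebras in characteristic zero, this is
\cite[Theorem 3]{SG26} together with its commutative version
\cite[Section 2.4]{SG26}. There, part (1) is deduced from the decomposition of
bicomplexes into squares and zig-zags. Part (2) is proved in an appendix, by a
long induction which redoes Markl's computation \cite{Mar06} in the
presence of the staircase bicomplexes of \cite{MaSo26}, first for the operations
and then for the morphism.

We avoid that computation by showing that the pluripotential relations are the
ordinary ones in disguise. Let $\Omega=\kk[t,dt]$ be the dg algebra of
polynomial forms on the interval. An $\App$-algebra has $2n-3$ operations
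$\mu_n^{p,q}$ of arity $n$, which we collect into one:
\[
\bm\mu_n=\sum_{p+q=2-n}t^{-p}(1-t)^{-q}\otimes\mu_n^{p,q}
+\sum_{p+q=1-n}t^{-p-1}(1-t)^{-q-1}dt\otimes\mu_n^{p,q}.
\]

\begin{thmintro}\label{thm:dictionary}
The maps $\mu_n^{p,q}$ are an $\App$-structure on a bicomplex $A$ if and only if
the maps $\bm\mu_n$ are an $A_\infty$-structure over $\Omega$ on
$\Omega\otimes A$, with its total differential. The same holds for
$\infty$-morphisms.
\end{thmintro}

This is proved by comparing coefficients. To deduce the transfer theorem, we
note that a pluripotential homotopy $h$ gives two homotopies $[\delb,h]$ and
$-[\del,h]$ of the total complex, and that the segment joining them,
\[
\eta=t\otimes[\delb,h]-(1-t)\otimes[\del,h]+dt\otimes h,
\]
is an ordinary homotopy over $\Omega$. We transfer along $\eta$. The resulting
operations have coefficients of the required shape, because products of
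monomials in $t$, $1-t$ and $dt$ are again such monomials. This gives the same
explicit formulas as in \cite{SG26}, signs included.

Theorem~\ref{thm:dictionary} and its use here are, to our knowledge, new. The
other ingredients are known. The spans of our monomials are dual to the
staircases of Magalh\~aes and Sopena-Gilboy \cite{MaSo26}, and the product of
forms takes the place of their comultiplication. $A_\infty$-structures over
forms on the interval, and their transfer, appear in Fukaya's work \cite{Fuk10}
under the name of pseudo-isotopies. Ordinary homotopy transfer goes back to
Kadeishvili \cite{Kad80}. We use the recursion of Merkulov \cite{Mer99} and Markl
\cite{Mar06}, and the shuffle argument of Cheng and Getzler \cite{ChGe08}. All
that we need from these sources is proved below. The operadic results of
\cite{SG26} are neither used nor reproved.

\medskip
Section~\ref{sec:dictionary} recalls the definitions and proves
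Theorem~\ref{thm:dictionary}. Section~\ref{sec:transfer} proves
Theorem~\ref{thm:main}. Appendix~\ref{app} contains a short proof of ordinary
homotopy transfer over a commutative dg algebra.

\subsection*{Notation and conventions}
We work over an arbitrary field $\kk$. The total degree of $a$ is $|a|$, and
commutators and tensor products follow the Koszul rule for this degree. For a
map $\varphi$ of arity $k$ we write
$\varphi\circ_i\psi=\varphi(\id^{\otimes i-1}\otimes\psi\otimes\id^{\otimes k-i})$.
We set $\theta=\theta(i_1,\dots,i_k)=\sum_{a<b}i_a(i_b+1)$.

\section{Pluripotential \texorpdfstring{$A_\infty$}{A-infinity}-algebras and
forms on the interval}\label{sec:dictionary}

In this section we translate the definitions of \cite[Section 2.2]{SG26} into
ordinary homotopical algebra over $\Omega$.

\subsection{Bicomplexes and contractions}
A \emph{bicomplex} is a $\mathbb Z^2$-graded vector space with anticommuting
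differentials $\del,\delb$ of bidegrees $(1,0),(0,1)$. It is \emph{minimal} if
$\del\delb=0$. Sums of bihomogeneous linear maps $A\to B$ form a bicomplex
$\Hom(A,B)$, with differentials $[\del,-]$ and $[\delb,-]$.

\begin{defi}
A \emph{contraction} of $A$ onto $B$ consists of morphisms of bicomplexes
$f\colon A\to B$ and $g\colon B\to A$, and a map $h\colon A\to A$ of bidegree
$(-1,-1)$, with $fg=\id$ and $gf-\id=[\del,[\delb,h]]$.
\end{defi}

The map
\begin{equation}\label{eq:expand}
[\del,[\delb,h]]=\del\delb h-\del h\delb+\delb h\del-h\delb\del
\end{equation}
sends $\ker\del\cap\ker\delb$ into $\Img\del\delb$, and $\ker\del\delb$ into
$\Img\del+\Img\delb$. Hence in a contraction $f$ and $g$ induce inverse
isomorphisms on $\BC$ and $\HA$, and $g$ is a pluripotential weak equivalence.

\subsection{\texorpdfstring{$\App$}{App}-algebras and their morphisms}
For $N\in\mathbb Z$, let
\[
I_N=\{(p,q)\mid p+q=-N,\ p,q\le0\}\ \cup\ \{(p,q)\mid p+q=-N-1,\ p,q\le-1\}.
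\]
A \emph{staircase of weight $N$} in a bicomplex $E$ is a family $\varphi$ of
elements $\varphi^{p,q}\in E^{p,q}$ which vanish for $(p,q)\notin I_N$. We say
that $\varphi$ \emph{bounds} a staircase $\psi$ of weight $N-1$ if, for all
$(p,q)\in I_N$,
\begin{equation}\label{eq:bounds}
\begin{aligned}
\del\varphi^{p,q}&=q\,\varphi^{p+1,q}+(-1)^{p+q+N}\psi^{p+1,q},\\
\delb\varphi^{p,q}&=-p\,\varphi^{p,q+1}+(-1)^{p+q+N}\psi^{p,q+1}.
\end{aligned}
\end{equation}
In the next two definitions, each sum also runs over all choices of bidegrees
$(p_j,q_j)$ adding up to $(p,q)$, and $d_j=p_j+q_j$.

\begin{defi}\label{def:algebra}
An \emph{$\App$-algebra} is a bicomplex $A$ with staircases $\mu_n$ of weight
$n-2$ in $\Hom(A^{\otimes n},A)$, for $n\ge2$, such that $\mu_n$ bounds the
staircase $R_n$ given on $I_{n-3}$ by
\[
R_n^{p,q}=\sum_{\substack{k+\ell=n+1\\1\le i\le k}}
(-1)^{i(\ell+1)+n+d_1(d_2+\ell)}\,\mu_k^{p_1,q_1}\circ_i\mu_\ell^{p_2,q_2}.
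\]
\end{defi}

Bidifferential bigraded algebras are the case where $\mu_n=0$ for $n\ge3$.

\begin{defi}\label{def:morphism}
A \emph{pluripotential $\infty$-morphism} $(B,\nu)\rightsquigarrow(A,\mu)$
consists of staircases $g_n$ of weight $n-1$ in $\Hom(B^{\otimes n},A)$, for
$n\ge1$, such that $g_n$ bounds the staircase $S_n$ given on $I_{n-2}$ by
\begin{align*}
S_n^{p,q}={}&-\sum_{\substack{i_1+\dots+i_k=n\\k\ge2}}(-1)^{\theta+\varepsilon}\,
\mu_k^{p_0,q_0}\bigl(g_{i_1}^{p_1,q_1}\otimes\dots\otimes g_{i_k}^{p_k,q_k}\bigr)\\
&-\sum_{\substack{k+\ell=n+1\\1\le i\le k}}
(-1)^{i(\ell+1)+n+d_1(d_2+\ell)}\,g_k^{p_1,q_1}\circ_i\nu_\ell^{p_2,q_2},
\end{align*}
where $\varepsilon=\sum_{j=1}^k(d_0+\dots+d_{j-1})(d_j+i_j+1)$. It is an
\emph{$\infty$-weak equivalence} if $g_1^{0,0}$ is a pluripotential weak
equivalence.
\end{defi}

\begin{rema}
These are the relations of \cite[Section 2.2]{SG26}, with the common sign
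$(-1)^{p+q+N}$ taken out of the sums. The exponent $r(1+\ell)+k$ used there for
morphisms, where $r=i-1$, has the parity of $i(\ell+1)+n$. Setting $R_n$ and
$S_n$ to zero outside $I_{n-3}$ and $I_{n-2}$ changes nothing: in the two total
degrees that enter \eqref{eq:bounds}, the sums are empty outside these sets.
\end{rema}

We recall the ordinary notions, with the signs of \cite{Mar06}. Let $V$ and $W$
be dg modules over a commutative dg algebra $K$, and take all maps and tensor
products over $K$. An \emph{$A_\infty$-structure over $K$} on $V$ consists of
maps $\mu_n\colon V^{\otimes n}\to V$ of degree $2-n$, for $n\ge2$, with
\begin{equation}\label{eq:A}
[d,\mu_n]=\sum_{\substack{k+\ell=n+1\\1\le i\le k}}
(-1)^{i(\ell+1)+n}\mu_k\circ_i\mu_\ell .
\end{equation}
An \emph{$\infty$-morphism} $(W,\nu)\rightsquigarrow(V,\mu)$ consists of maps
$g_n\colon W^{\otimes n}\to V$ of degree $1-n$, for $n\ge1$, with
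\begin{equation}\label{eq:M}
[d,g_n]=-\sum_{\substack{i_1+\dots+i_k=n\\k\ge2}}(-1)^\theta
\mu_k(g_{i_1}\otimes\dots\otimes g_{i_k})
-\sum_{\substack{k+\ell=n+1\\1\le i\le k}}(-1)^{i(\ell+1)+n}g_k\circ_i\nu_\ell .
\end{equation}

\subsection{Bernstein forms}
Let $\Omega=\kk[t]\oplus\kk[t]\,dt$, with $|t|=0$. For $(p,q)\in I_N$ set
\[
w_N^{p,q}=\begin{cases}
t^{-p}(1-t)^{-q}&\text{if }p+q=-N,\\
t^{-p-1}(1-t)^{-q-1}\,dt&\text{if }p+q=-N-1,
\end{cases}
\]
and set $w_N^{p,q}=0$ for $(p,q)\notin I_N$. The degree of $w_N^{p,q}$ is
$-(p+q+N)$. For fixed $N$, the forms with $(p,q)\in I_N$ are linearly
independent, since those of a given degree vanish to different orders at $t=0$.
For $(p,q)\in I_N$ and $(p',q')\in I_M$ we have
\begin{align}
w_N^{p,q}\,w_M^{p',q'}&=w_{N+M}^{p+p',q+q'},\label{eq:product}\\
dw_N^{p,q}&=q\,w_N^{p-1,q}-p\,w_N^{p,q-1},\label{eq:derivative}\\
w_N^{p,q}&=w_{N+1}^{p-1,q}+w_{N+1}^{p,q-1}.\label{eq:unit}
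\end{align}
The first two identities are read off from the definition, and the third is
multiplication by $1=t+(1-t)$.

For a bicomplex $E$, give $\Omega\otimes E$ the total differential
\[
d(w\otimes e)=dw\otimes e+(-1)^{|w|}w\otimes(\del e+\delb e).
\]
A staircase $\varphi$ of weight $N$ in $E$ determines, and is determined by, the
element
\[
\bm\varphi=\sum_{(p,q)\in I_N}w_N^{p,q}\otimes\varphi^{p,q}\in\Omega\otimes E
\]
of degree $-N$. We call such an element a \emph{Bernstein form of weight $N$}.

\begin{lemm}\label{lem:d}
Let $\varphi$ and $\psi$ be staircases of weights $N$ and $N-1$. Then $\varphi$
bounds $\psi$ if and only if $d\bm\varphi=\bm\psi$.
\end{lemm}

\begin{proof}
All sums are over $(p,q)\in I_N$. By \eqref{eq:derivative} and \eqref{eq:unit},
\begin{align*}
\sum dw_N^{p,q}\otimes\varphi^{p,q}
&=\sum w_N^{p,q}\otimes(q\,\varphi^{p+1,q}-p\,\varphi^{p,q+1}),\\
\bm\psi&=\sum w_N^{p,q}\otimes(\psi^{p+1,q}+\psi^{p,q+1}).
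\end{align*}
On the right of the first line, only terms with $p+q+N=-1$ are nonzero. Therefore
\[
d\bm\varphi-\bm\psi=\sum(-1)^{p+q+N}\,w_N^{p,q}\otimes(\alpha^{p,q}+\beta^{p,q}),
\]
where $\alpha^{p,q}\in E^{p+1,q}$ and $\beta^{p,q}\in E^{p,q+1}$ are the
differences of the two sides in the first and second equation of
\eqref{eq:bounds}. The forms $w_N^{p,q}$ are independent, and $\alpha^{p,q}$ and
$\beta^{p,q}$ have different bidegrees. So the sum vanishes exactly when all
$\alpha^{p,q}$ and $\beta^{p,q}$ do.
\end{proof}

Extension of scalars embeds $\Omega\otimes\Hom(B^{\otimes n},A)$ in the complex
of $\Omega$-linear maps $(\Omega\otimes B)^{\otimes_\Omega n}\to\Omega\otimes A$.
Such maps compose by the Koszul rule:
\begin{equation}\label{eq:koszul}
\begin{gathered}
(w_0\otimes\varphi_0)\bigl((w_1\otimes\varphi_1)\otimes\dots\otimes
(w_k\otimes\varphi_k)\bigr)
=(-1)^{\kappa}\,w_0\cdots w_k\otimes
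\varphi_0(\varphi_1\otimes\dots\otimes\varphi_k),\\
\kappa=\textstyle\sum_{j=1}^k(|\varphi_0|+\dots+|\varphi_{j-1}|)\,|w_j|.
\end{gathered}
\end{equation}
Together with \eqref{eq:product}, this gives:

\begin{lemm}\label{lem:compose}
If $\bm\varphi_0,\dots,\bm\varphi_k$ are Bernstein forms of weights
$N_0,\dots,N_k$, then the composite
$\bm\varphi_0(\bm\varphi_1\otimes\dots\otimes\bm\varphi_k)$ is a Bernstein form
of weight $N_0+\dots+N_k$.\qed
\end{lemm}

Maps of bidegree $(0,0)$, such as identities, are Bernstein forms of weight $0$.
In particular the lemma applies to the compositions $\circ_i$.

\begin{proof}[Proof of Theorem~\ref{thm:dictionary}]
Let $\mu_n$, $\nu_n$ and $g_n$ be staircases of weights $n-2$, $n-2$ and $n-1$,
and substitute their Bernstein forms in \eqref{eq:A} and \eqref{eq:M}. The form
multiplying $\mu_\ell^{p_2,q_2}$ or $\nu_\ell^{p_2,q_2}$ has the parity of
$d_2+\ell$, and the one multiplying $g_{i_j}^{p_j,q_j}$ has the parity of
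$d_j+i_j+1$. Thus the exponents $\kappa$ in \eqref{eq:koszul} are, modulo $2$,
the exponents $d_1(d_2+\ell)$ and $\varepsilon$ of
Definitions~\ref{def:algebra} and~\ref{def:morphism}. By \eqref{eq:product},
equations \eqref{eq:A} and \eqref{eq:M} then read $d\bm\mu_n=\bm R_n$ and
$d\bm g_n=\bm S_n$. Now apply Lemma~\ref{lem:d}.
\end{proof}

\section{Homotopy transfer}\label{sec:transfer}

We first construct a minimal contraction, and then transfer along an arbitrary
one.

\subsection{Minimal contractions}
Part (1) of Theorem~\ref{thm:main} needs only the elementary step in the
structure theory of bicomplexes \cite{KhQi20,Ste21}, namely that the squares
split off.

\begin{prop}\label{prop:minimal}
Every bicomplex $A$ has a contraction onto a minimal bicomplex.
\end{prop}

\begin{proof}
Choose a bigraded complement $C$ of $\ker\del\delb$ in $A$. Suppose that
$a+\del b+\delb c+\del\delb e=0$ with $a,b,c,e\in C$. Applying $\del\delb$,
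$\delb$ and $\del$ in turn gives $a=0$, $b=0$ and $c=0$, and then $e=0$. So we
have a sub-bicomplex
\[
F=C\oplus\del C\oplus\delb C\oplus\del\delb C,
\]
which contains $\del\delb A=\del\delb C$. Define $h\colon A\to C$ by
$h(\del\delb a)=-a$ for $a\in C$, and by zero on the other three summands and on
a bigraded complement of $F$.

By \eqref{eq:expand}, the morphism of bicomplexes $\pi=-[\del,[\delb,h]]$ takes
values in $F$ and fixes $C$ pointwise. As $C$ generates $F$, it is a projector
onto $F$. Let $H=\ker\pi$, let $g$ be its inclusion and let $f=\id-\pi$. Then
$(f,g,h)$ is a contraction, and $\del\delb H\subseteq H\cap F=0$.
\end{proof}

\subsection{The homotopy transfer theorem}
The following is ordinary homotopy transfer. A proof is given in
Appendix~\ref{app}.

\begin{lemm}\label{lem:classical}
Let $(V,\mu)$ be an $A_\infty$-algebra over a commutative dg algebra $K$. Let
$f\colon V\to W$ and $g\colon W\to V$ be morphisms of dg $K$-modules, and let
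$\eta\colon V\to V$ be $K$-linear of degree $-1$, with $[d,\eta]=gf-\id$. Set
$g_1=g$ and, for $n\ge2$,
\begin{equation}\label{eq:recursion}
P_n=\sum_{\substack{i_1+\dots+i_k=n\\k\ge2}}(-1)^\theta
\mu_k(g_{i_1}\otimes\dots\otimes g_{i_k}),\qquad
g_n=\eta P_n,\qquad \nu_n=fP_n.
\end{equation}
Then $(\nu_n)$ is an $A_\infty$-structure on $W$ and $(g_n)$ is an
$\infty$-morphism $W\rightsquigarrow V$.
\end{lemm}

\begin{theo}\label{thm:transfer}
Let $A$ be an $\App$-algebra and let $(f,g,h)$ be a contraction of $A$ onto a
bicomplex $B$. Then $B$ carries an $\App$-structure for which $g$ extends to a
pluripotential $\infty$-weak equivalence $B\rightsquigarrow A$.
\end{theo}

\begin{proof}
By Theorem~\ref{thm:dictionary}, $\Omega\otimes A$ is an $A_\infty$-algebra over
$\Omega$. The element
\[
\eta=d(t\otimes h)-1\otimes[\del,h]
=t\otimes[\delb,h]-(1-t)\otimes[\del,h]+dt\otimes h
\]
of $\Omega\otimes\Hom(A,A)$ is a Bernstein form of weight $1$. Its differential
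is $-[\delb,[\del,h]]=gf-\id$. So Lemma~\ref{lem:classical} gives an
$A_\infty$-structure $(\bm\nu_n)$ on $\Omega\otimes B$ and an $\infty$-morphism
$(\bm g_n)$ extending $g$.

By Lemma~\ref{lem:compose} and induction, $\bm P_n$ is a Bernstein form of weight
$(k-2)+\sum_j(i_j-1)=n-2$. Hence $\bm\nu_n=f\bm P_n$ and $\bm g_n=\eta\bm P_n$
are Bernstein forms of weights $n-2$ and $n-1$. By Theorem~\ref{thm:dictionary},
their coefficients are an $\App$-structure on $B$ and a pluripotential
$\infty$-morphism. Its first component $g$ is a weak equivalence by
\eqref{eq:expand}.
\end{proof}

Proposition~\ref{prop:minimal} and Theorem~\ref{thm:transfer} prove parts (1)
and (2) of Theorem~\ref{thm:main}.

\begin{rema}
Let $(A,\mu)$ be a bidifferential bigraded algebra, and write
$h_{10}=[\delb,h]$, $h_{01}=-[\del,h]$ and $h_{11}=h$. Taking coefficients in
\eqref{eq:recursion} by means of \eqref{eq:koszul} gives
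\begin{gather*}
P_n^{p,q}=\sum_{k+\ell=n}\ \sum_{\substack{p_1+p_2=p\\q_1+q_2=q}}
(-1)^{k(\ell+1)+d_1(d_2+\ell+1)}\,\mu(g_k^{p_1,q_1}\otimes g_\ell^{p_2,q_2}),\\
\nu_n^{p,q}=fP_n^{p,q},\qquad
g_n^{p,q}=\sum_{\substack{i-\alpha=p\\j-\beta=q}}
(-1)^{(\alpha+\beta)(i+j+n)}h_{\alpha\beta}P_n^{i,j},
\end{gather*}
with each family restricted to its staircase. These are the formulas of
\cite[Section 2.3]{SG26}. In particular
\[
\nu_3^{-1,-1}=f\mu\bigl(h\mu(g\otimes g)\otimes g\bigr)
-f\mu\bigl(g\otimes h\mu(g\otimes g)\bigr)
\]
is the operation which is compared there with the triple ABC-Massey product.
\end{rema}

\subsection{Commutative algebras}
Let $\tau_{i,j}$ be the operator on tensors of length $i+j$ which sums over all
$(i,j)$-shuffles of the factors, each multiplied by its signature and its Koszul
sign. A map $\varphi$ of arity $n$ \emph{vanishes on shuffles} if
$\varphi\tau_{i,j}=0$ whenever $i+j=n$ and $i,j\ge1$.

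\begin{defi}
A \emph{$\Cpp$-algebra} is an $\App$-algebra whose operations $\mu_n^{p,q}$ all
vanish on shuffles. A pluripotential $\infty$-morphism between two such algebras
is a \emph{morphism of $\Cpp$-algebras} if all its components vanish on shuffles.
\end{defi}

A commutative bidifferential bigraded algebra is a $\Cpp$-algebra, because
$\mu_2\tau_{1,1}$ is the graded commutator. The next lemma is again classical,
and is proved in Appendix~\ref{app}.

\begin{lemm}\label{lem:shuffle}
In Lemma~\ref{lem:classical}, if all $\mu_n$ vanish on shuffles, then so do all
$\nu_n$ and $g_n$.
\end{lemm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
For a staircase $\varphi$ of weight $N$ we have
$\bm\varphi\,\tau_{i,j}=\sum w_N^{p,q}\otimes\varphi^{p,q}\tau_{i,j}$. So a
Bernstein form vanishes on shuffles if and only if each of its coefficients does.
Apply Lemma~\ref{lem:shuffle} to the transfer in the proof of
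Theorem~\ref{thm:transfer}.
\end{proof}

\appendix

\section{Proofs of Lemmas~\ref{lem:classical} and~\ref{lem:shuffle}}\label{app}

We claim no originality in this appendix. The first proof is an induction on the
error term in the morphism equation, as in Kadeishvili's argument (see
\cite{Pet20}). The second follows \cite{ChGe08}.

We begin by removing the signs. Let $s$ be the suspension, of degree $-1$ and
with $ds=-sd$. For a map $\varphi$ of arity $n$, put
$\varphi'=s\varphi(s^{-1})^{\otimes n}$. The Koszul rule gives
$[d,\varphi']=-[d,\varphi]'$ and
\begin{gather*}
\varphi'\circ_i\psi'=-(-1)^{i(\ell+1)+n}(\varphi\circ_i\psi)',\\
\varphi'(g'_{i_1}\otimes\dots\otimes g'_{i_k})
=(-1)^\theta\bigl(\varphi(g_{i_1}\otimes\dots\otimes g_{i_k})\bigr)',
\end{gather*}
where $\psi$ has arity $\ell$ and degree $2-\ell$, and $n$ is the arity of the
composite. On the reduced tensor coalgebras of $sV$ and $sW$ over $K$, consider
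the maps
\[
b=-\sum_{n\ge2}\mu_n',\qquad m=-\sum_{n\ge2}\nu_n',\qquad G=\sum_{n\ge1}g_n',
\]
of degrees $1$, $1$ and $0$. Let $\hat b$ and $\hat m$ be the coderivations
extending $b$ and $m$, and let $\hat G=\sum_{k\ge1}G^{\otimes k}$ be the
coalgebra morphism extending $G$. Here a tensor product of maps is summed over
all ways of cutting a word into nonempty consecutive subwords. Then
\eqref{eq:A} and \eqref{eq:M} become
\[
[d,b]+b\hat b=0\qquad\text{and}\qquad[d,G]+b\hat G-G\hat m=0 .
\]
From now on write $f,g,\eta$ for $f',g',-\eta'$, so that $[d,\eta]=gf-\id$ still
holds, and extend $g$ by zero on words of length at least two. The recursion
\eqref{eq:recursion} becomes
\[
P=b\hat G,\qquad G=g+\eta P,\qquad m=fP .
\]

\begin{proof}[Proof of Lemma~\ref{lem:classical}]
Let $E=[d,G]+P-G\hat m$. Each of $[d,\hat G]$, $\hat b\hat G$ and
$\hat G\hat m$ is a coderivation along $\hat G$, so
\[
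\hat E:=[d,\hat G]+\hat b\hat G-\hat G\hat m
=\sum_{i,j\ge0}G^{\otimes i}\otimes E\otimes G^{\otimes j}.
\]
Since $[d,b]=-b\hat b$, we have $[d,P]=-b\hat b\hat G-b[d,\hat G]$, that is,
\begin{equation}\label{eq:key}
[d,P]+P\hat m=-b\hat E .
\end{equation}
From $G=g+\eta P$ we get $[d,G]=gfP-P-\eta[d,P]$ and
$G\hat m=gfP+\eta P\hat m$. Hence
\[
E=-\eta\bigl([d,P]+P\hat m\bigr)=\eta\,b\hat E .
\]
As $b$ vanishes on words of length one, the right-hand side in arity $n$
involves $E$ only in arities less than $n$. By induction $E=0$, which is
\eqref{eq:M}. Then $\hat E=0$, and applying $f$ to \eqref{eq:key} gives
$[d,m]+m\hat m=0$, which is \eqref{eq:A} for $(\nu_n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shuffle}]
Suspension turns $\tau_{i,j}$ into the shuffle product $\shuffle$, which has
Koszul signs only. So $b$ vanishes on shuffle products of nonempty words. We
show that $P(u\shuffle v)=0$ for nonempty words $u,v$, by induction on their
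total length. The same then holds for $G=g+\eta P$ and $m=fP$.

The component of length $k$ of $\hat G(u\shuffle v)$ is
\[
\sum\pm\,G(u_1\shuffle v_1)\otimes\dots\otimes G(u_k\shuffle v_k).
\]
The sum has Koszul signs and runs over the factorizations $u=u_1\cdots u_k$ and
$v=v_1\cdots v_k$ in which no pair $(u_j,v_j)$ consists of two empty words. For
$k\ge2$, the induction hypothesis kills every term in which some pair consists
of two nonempty words. The remaining terms add up to the component of length $k$
of $\hat Gu\shuffle\hat Gv$. Since $b$ vanishes in length one,
$P(u\shuffle v)=b(\hat Gu\shuffle\hat Gv)=0$.
\end{proof}

\end{document}
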